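\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\na}{\nabla_{\mathcal A}}
\newcommand{\nta}{\nabla_{\tilde{\mathcal A}}}
\newcommand{\Pk}{\Pi_\kappa}
\newcommand{\ls}{\lesssim}

\title[A short construction for free-surface ideal MHD]{A short construction of solutions to the free-surface incompressible ideal MHD equations}
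\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gu and Wang that the free-surface incompressible ideal magnetohydrodynamic equations on a periodic slab are locally well-posed for $H^4$ data satisfying the Taylor sign condition. Only the boundary condition for the pressure is approximated: we prescribe a frequency-truncated boundary value for its Alinhac good unknown. The resulting problem is semilinear in $H^4$ and is solved by Picard iteration. Its uniform energy estimate needs no mollifier commutators and no correction of the flow map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}

A perfectly conducting, inviscid, incompressible plasma in a moving region $\Omega(t)$ obeys the ideal magnetohydrodynamic (MHD) equations
\begin{equation}\label{euler}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla\big(p+\frac12\abs{B}^2\big)=B\cdot\nabla B&\text{in }\Omega(t),\\
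\dt B+u\cdot\nabla B=B\cdot\nabla u&\text{in }\Omega(t),\\
\Div u=\Div B=0&\text{in }\Omega(t),
\end{cases}
\end{equation}
for the velocity $u$, the magnetic field $B$ and the fluid pressure $p$. Let $n$ be the outward unit normal of $\pa\Omega(t)$. If the plasma is surrounded by a vacuum carrying no field, then the surface moves with normal speed $u\cdot n$, and
\begin{equation}\label{eulerbc}
p+\tfrac12\abs{B}^2=0,\qquad B\cdot n=0\qquad\text{on }\pa\Omega(t).
\end{equation}
Gu and Wang \cite{GW} proved that this problem is locally well-posed in $H^4$ when $\Omega(0)$ is a periodic slab. Our aim is to prove their theorem by a much shorter argument.

\subsection{Lagrangian reformulation}

Let $\eta$ be the flow of $u$ on $\Omega=\Omega(0)$, and put $v=u\circ\eta$ and $q=(p+\frac12\abs{B}^2)\circ\eta$. Eulerian derivatives become
\[
\pa_i^\A=\A_{ij}\pa_j,\qquad \A=(\nabla\eta)^{-T},\qquad(\nabla\eta)_{ij}=\pa_j\eta_i,
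\]
and $\na$, $\Div_\A$, $\curl_\A$, $\Delta_\A$ are formed from them. The induction equation integrates to $B\circ\eta=b_0\cdot\nabla\eta$, where $b_0$ is the initial field. As in \cite{GW}, this turns \eqref{euler}--\eqref{eulerbc} into
\begin{equation}\label{mhd}
\begin{cases}
\dt\eta=v&\text{in }\Omega,\\
\dt v+\na q=(b_0\cdot\nabla)^2\eta&\text{in }\Omega,\\
\Div_\A v=0&\text{in }\Omega,\\
q=0&\text{on }\Gamma=\pa\Omega,\\
(\eta,v)|_{t=0}=(\Id,v_0).
\end{cases}
\end{equation}
With $N$ the outward unit normal of $\Gamma$, the constraints on the data are
\begin{equation}\label{data}
\Div v_0=\Div b_0=0\ \text{ in }\Omega,\qquad b_0\cdot N=0\ \text{ on }\Gamma.
\end{equation}

\subsection{Previous works}

For $B=0$, local well-posedness is due to Wu \cite{Wu} in the irrotational case. With vorticity, Christodoulou and Lindblad \cite{CL} found the a priori estimates. Solutions were then constructed by Lindblad \cite{L} with Nash--Moser iteration, and by Coutand and Shkoller \cite{CS1,CS2} with a horizontal smoothing of the flow map.

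For MHD, Hao and Luo obtained a priori estimates under the Taylor sign condition \cite{HL1}, and examples of ill-posedness without it \cite{HL2}. The construction of Gu and Wang \cite{GW}, which is the closest work to ours, builds on \cite{CS1,CS2}. It smooths the flow map on the boundary and adds a correction to the equation $\dt\eta=v$. The smoothed problem is solved by iterating a linear problem, which is itself solved by an artificial viscosity and a further fixed point argument. This scheme has since been adapted to other models, for example in \cite{LZ,Z}.

Several other approaches are now available. Zhao \cite{Zhao} works in Eulerian coordinates. Liu and Xin \cite{LX} solve the problem with surface tension and let the surface tension vanish. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} prove Hadamard well-posedness on general domains at the sharp regularity $s>5/2$, assuming also $B\cdot\nabla u,\,B\cdot\nabla B\in H^{s-1/2}$. Their smooth solutions come from a time discretization with a regularization at each step. Starting from those solutions, Hao and Yang \cite{HY} remove the extra assumption for $5/2<s<4$ on domains diffeomorphic to a ball. These results go beyond \cite{GW} in geometry or regularity. We do not use them, and we treat only the setting of \cite{GW}.

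\section{Main results}

\subsection{Statement of the result}

Let $\Omega=\mathbb T^2\times(0,1)$, so that $\Gamma=\mathbb T^2\times\{0,1\}$ and $N=\pm e_3$. The initial pressure is determined by
\[
-\Delta q_0=\pa_jv_{0i}\pa_iv_{0j}-\pa_jb_{0i}\pa_ib_{0j}\ \text{ in }\Omega,\qquad q_0=0\ \text{ on }\Gamma,
\]
and the Taylor sign condition is
\begin{equation}\label{taylor}
-\nabla q_0\cdot N\ge\lambda>0\quad\text{on }\Gamma.
\end{equation}
We write $\norm{\cdot}_s$ and $\abs{\cdot}_s$ for the norms of $H^s(\Omega)$ and $H^s(\Gamma)$, and $\bar\pa^4$ for the collection of all horizontal derivatives of order four. With $n=\A N/\abs{\A N}$, the energy is
\[
\mathfrak E(t)=\norm{v}_4^2+\norm{\eta}_4^2+\norm{b_0\cdot\nabla\eta}_4^2+\abs{\bar\pa^4\eta\cdot n}_0^2.
\]

\begin{theorem}\label{main}
Let $v_0,b_0\in H^4(\Omega)$ satisfy \eqref{data} and \eqref{taylor}, and put $M=\norm{v_0}_4+\norm{b_0}_4$. There is $T_1>0$, depending only on $M$ and $\lambda$, such that for each $T\in(0,T_1]$ the problem \eqref{mhd} has exactly one solution with
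\begin{equation}\label{class}
\eta,\ v,\ b_0\cdot\nabla\eta\in L^\infty(0,T;H^4(\Omega)),\qquad q\in L^1(0,T;H^1(\Omega)).
\end{equation}
It satisfies $\mathfrak E\le C(1+\lambda^{-1})(1+M^2)$ on $[0,T_1]$, and there is $T_0\in(0,T_1]$ such that
\begin{equation}\label{enest}
\sup_{t\in[0,T_0]}\mathfrak E(t)\le C\big(1+\norm{v_0}_4^2+\norm{b_0}_4^2\big).
\end{equation}
Here $C$ is an absolute constant.
\end{theorem}

This contains Theorem 2.1 of \cite{GW}, in which the right side of \eqref{enest} is an unspecified polynomial.

\subsection{Strategy of the proof}

Put $\T=\pa_1^4+\pa_2^4$. The good unknown of a function $g$ is
\begin{equation}\label{good}
g^\sharp=\T g-\xi\cdot\na g,\qquad \xi=\T\eta.
\end{equation}
On $\Gamma$ we set
\begin{equation}\label{bdry}
\nu=\A N,\qquad \zeta=\xi\cdot\nu,\qquad a=-\nabla q\cdot N.
\end{equation}
The highest order energy estimate produces the boundary integral $\int_\Gamma q^\sharp\,v^\sharp\cdot\nu$. The equation $\dt\eta=v$ gives $v^\sharp\cdot\nu=\dt\zeta$, and the condition $q=0$ gives $q^\sharp=a\zeta$. So this integral is the time derivative of $\frac12\int_\Gamma a\zeta^2$ up to a harmless term.

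The relation $q^\sharp=a\zeta$ is also the reason why a direct iteration loses a derivative. To have $\na q\in H^4$ one needs $q^\sharp\in H^{1/2}(\Gamma)$, whereas $\eta\in H^4$ gives only $\zeta\in H^{-1/2}(\Gamma)$. We therefore modify this relation and nothing else. Let $\Pk$ be the projection onto Fourier modes $\abs{k}\le1/\kappa$ on each component of $\Gamma$. We replace the condition $q=0$ by
\begin{equation}\label{newbc}
q+q^\sharp=\Pk(a\,\Pk\zeta)\quad\text{on }\Gamma.
\end{equation}
The extra term $q$ serves only to make the leading operator $1+\T$ invertible. This choice has three consequences.
\begin{enumerate}
\item For $\eta$ near $\Id$, \eqref{newbc} is a small perturbation of $(1+\T)q=0$, uniformly in $\kappa$. The pressure is given by a Neumann series, and $q|_\Gamma=O(\kappa)$.
\item The right side of \eqref{newbc} is smooth, so $\na q\in H^4$. In the variables $v\pm b_0\cdot\nabla\eta$ the problem becomes a semilinear transport system in $H^4$.
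\item The interior equations are exact, and the boundary integral becomes $\int_\Gamma a\,\Pk\zeta\,\dt\Pk\zeta$. The approximation adds no difficulty to the a priori estimate.
\end{enumerate}
Thus the proof uses one parameter and one Picard iteration, and the data are not smoothed. Uniqueness follows from a single $L^2$ estimate.

Most of the ingredients are known. The good unknown is Alinhac's \cite{A}; its use here follows \cite{MR,WX,GW}. The boundary energy goes back to \cite{CL}, and the division into tangential, curl and divergence estimates is that of \cite{CS1,GW}. The variables $v\pm b_0\cdot\nabla\eta$ are Els\"asser's \cite{E}, and they are also used in \cite{IPTT}, where uniqueness is likewise proved at the $L^2$ level, in Eulerian form. Solving a Lagrangian fluid equation as an ODE in a Sobolev space is the method of Ebin and Marsden \cite{EM} for fixed domains. Regularizing terms in the pressure boundary condition appear in \cite{CS1} for the problem with surface tension. What is new, to our knowledge, is the condition \eqref{newbc} and the resulting semilinear formulation.

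\section{Preliminary}

\subsection{Notation}

Repeated Latin indices are summed from $1$ to $3$, and $\alpha,\beta\in\{1,2\}$. We set
\[
X=b_0\cdot\nabla,\qquad D_\pm=\dt\pm X.
\]
The letter $C$ and the symbol $\ls$ refer to absolute constants. The map $\eta-\Id$ is periodic in $(x_1,x_2)$, and norms of $\eta$ itself are taken over one period cell. We work in the ball
\[
\B=\{\eta:\norm{\eta-\Id}_4<\delta\},
\]
where $\delta>0$ is an absolute constant that will be decreased finitely many times. Each $\eta\in\B$ is a $C^2$ diffeomorphism onto its image, so the operators $\pa_i^\A$ commute with each other. The map $\eta\mapsto\A$ is $C^1$ from $\B$ to $H^3$, with bounded derivative.

For $\eta\in\B$ and $g\in H^4$, the boundary values of $\xi$ and $g^\sharp$ are defined by applying $\T$ to the traces of $\eta$ and $g$. They belong to $H^{-1/2}(\Gamma)$. The symbol $\int_\Gamma$ also denotes the pairing of $H^{1/2}(\Gamma)$ with $H^{-1/2}(\Gamma)$.

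\subsection{Product and elliptic estimates}

We use the following textbook facts; see \cite[Chapters 4, 5 and 13]{T}. The spaces $H^2(\Omega)\subset L^\infty$ and $H^3(\Omega)$ are algebras, and
\begin{equation}\label{prod}
\norm{gh}_k\ls\norm{g}_2\norm{h}_k\quad(k=0,1,2),\qquad\norm{gh}_0\ls\norm{g}_1\norm{h}_1.
\end{equation}
On the boundary, $H^{1/2}(\Gamma)\subset L^4$, $H^{3/2}(\Gamma)\subset L^\infty$, and
\begin{equation}\label{prodb}
\abs{g}_{k-1/2}\ls\norm{g}_k\quad(1\le k\le4),\qquad\abs{gh}_s\ls\abs{g}_{3/2}\abs{h}_s\quad(\abs{s}\le3/2).
\end{equation}
The Leibniz rule and \eqref{prod} give
\begin{equation}\label{comm}
\norm{[\pa^\gamma,X]g}_0\ls\norm{b_0}_4\norm{g}_{\abs{\gamma}}\qquad(\abs{\gamma}\le4).
\end{equation}

For $k=2,4$, the map $g\mapsto(\Delta g,g|_\Gamma)$ is an isomorphism from $H^k(\Omega)$ onto $H^{k-2}(\Omega)\times H^{k-1/2}(\Gamma)$. By a Neumann series the same holds for $\Delta_\A$, uniformly for $\eta\in\B$. If $\eta\in\B$ is smooth, $g\in H^2$, $\Delta_\A g\in H^3$ and $g|_\Gamma\in H^{9/2}(\Gamma)$, then $g\in H^5$.

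\subsection{Transport along the magnetic field}

The field $b_0$ is $C^2$, divergence free and tangent to $\Gamma$. Its flow $\Phi_t$ therefore consists of measure preserving diffeomorphisms of $\bar\Omega$. Put $e^{tX}g=g\circ\Phi_t$.

\begin{lemma}\label{transport}
For $k=0,\dots,4$, $e^{tX}$ is a strongly continuous group on $H^k$, of norm at most $e^{CM\abs{t}}$. If $w\in C([0,T];L^2)$ and $g\in L^1(0,T;L^2)$, then $D_\mp w=g$ holds in the sense of distributions if and only if
\begin{equation}\label{duhamel}
w(t)=e^{\pm tX}w(0)+\int_0^te^{\pm(t-s)X}g(s)\,ds.
\end{equation}
In that case $\frac{d}{dt}\norm{w}_0^2=2\int_\Omega w\cdot g$.
\end{lemma}

\begin{proof}
The change of variables $x\mapsto\Phi_{\mp t}(x)$ preserves $L^2$ norms and turns $D_\mp$ into $\dt$. This proves the last two assertions.

If $b_0$ is any smooth field tangent to $\Gamma$ and $g$ is smooth, then \eqref{comm} and an integration by parts give $\big|\frac d{dt}\|e^{tX}g\|_k^2\big|\ls\norm{b_0}_4\|e^{tX}g\|_k^2$. The norm bound follows by approximating $b_0$ in $H^4$ by such fields, whose flows converge uniformly, and then approximating $g$ in $H^k$. As $t\to0$ we have $e^{tX}g\to g$ in $L^2$ and $\limsup\|e^{tX}g\|_k\le\norm{g}_k$. Hence $e^{tX}g\to g$ in $H^k$.
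\end{proof}

\subsection{Geometric identities and the good unknown}

For $D=\dt$ or $D=D_\pm$,
\begin{equation}\label{geo}
\pa_jg=\pa_j\eta\cdot\na g,\qquad[D,\pa_i^\A]=-\pa_i^\A(D\eta_k)\,\pa_k^\A.
\end{equation}
The first formula is the chain rule. In the second, both sides are spatial vector fields, and they agree on $\eta_1,\eta_2,\eta_3$. Applying it to $\nu=\pm\na x_3$ shows that, if $\dt\eta=v$, every vector function $\sigma$ on $\Gamma$ satisfies
\begin{equation}\label{normal}
\dt(\sigma\cdot\nu)=(\dt\sigma-\sigma\cdot\na v)\cdot\nu.
\end{equation}

For a vector field $G$, define
\[
\cS_\eta G=\sum_\alpha\big(\pa_\alpha^3(\pa_\alpha\eta\cdot G)-\pa_\alpha^4\eta\cdot G\big)
=\sum_\alpha\sum_{m=1}^3\binom3m\pa_\alpha^{4-m}\eta\cdot\pa_\alpha^mG.
\]
This is linear in $\eta$, and \eqref{prod} gives
\begin{equation}\label{Sbound}
\norm{\cS_\eta G}_1\ls\norm{\nabla\eta}_3\norm{G}_4.
\end{equation}

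\begin{lemma}\label{alinhac}
Let $\eta\in\B$ and $g\in H^4$.

\noindent$(i)$ In $H^{-1}(\Omega)$ we have $\pa_i^\A g^\sharp=\T\pa_i^\A g+\mathcal R_i(g)$, where $\norm{\mathcal R_i(g)}_0\ls\norm{g}_4$.

\noindent$(ii)$ If $\na g\in H^4$, then $g^\sharp=\cS_\eta\na g\in H^1$, and the trace of this function is the boundary value of $g^\sharp$ defined above.

\noindent$(iii)$ If $Q\in H^1$, $w\in H^4$ and $\Div_\A w=0$, then
\[
\Big|\int_\Omega\na Q\cdot w^\sharp-\int_\Gamma Q\,w^\sharp\cdot\nu\Big|\ls\norm{Q}_0\norm{w}_4.
\]
\end{lemma}

\begin{proof}
Put $G=\na g$. For smooth $\eta$ and $g$, applying $\T$ to $\pa_jg=\pa_j\eta\cdot G$ gives
\[
\pa_jg^\sharp=\pa_j\eta\cdot\T G+r_j,\qquad
r_j=\sum_\alpha\sum_{m=1}^3\binom4m\pa_\alpha^m\pa_j\eta\cdot\pa_\alpha^{4-m}G-\xi\cdot\pa_jG.
\]
Multiplying by $\A_{ij}$ gives the identity in $(i)$ with $\mathcal R_i=\A_{ij}r_j$. Each term of $r_j$ is a product of type $H^2\cdot L^2$ or $H^1\cdot H^1$. So $\mathcal R_i$ obeys the stated bound and is continuous from $\B\times H^4$ to $L^2$, and $(i)$ follows by density.

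Part $(ii)$ follows from \eqref{Sbound} and the identity $\T g=\sum_\alpha\pa_\alpha^3(\pa_\alpha\eta\cdot G)$, which holds both in $\Omega$ and on $\Gamma$.

For smooth $\eta$ and $w$, with no condition on the divergence, integration by parts and $(i)$ give
\[
\int_\Omega\na Q\cdot w^\sharp-\int_\Gamma Q\,w^\sharp\cdot\nu
=\sum_\alpha\int_\Omega\pa_\alpha Q\,\pa_\alpha^3\Div_\A w-\int_\Omega Q\big(\pa_j\A_{ij}\,w_i^\sharp+\mathcal R_i(w_i)\big).
\]
Every term is continuous in $(\eta,w)\in\B\times H^4$. The identity therefore holds on that space, and $(iii)$ follows.
\end{proof}

\subsection{Hodge-type estimates}

\begin{lemma}
For $\eta\in\B$ and a vector field $G\in H^4$,
\begin{align}
\norm{G}_4&\ls\norm{G}_0+\norm{\Div_\A G}_3+\norm{\curl_\A G}_3+\norm{\T G}_0,\label{hodge1}\\
\norm{G}_4&\ls\norm{G}_3+\norm{\Div_\A G}_3+\norm{\curl_\A G}_3+\abs{\cS_\eta G}_{1/2}.\label{hodge2}
\end{align}
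\end{lemma}

\begin{proof}
Replacing $\eta$ by $\Id$ changes the right sides by at most $C\delta\norm{G}_4$, which can be absorbed. So let $\eta=\Id$.

By Fourier series, $\norm{G}_0+\norm{\T G}_0$ controls all horizontal derivatives of $G$ of order at most four. Each component of $\pa_3G$ is a linear combination of horizontal derivatives of $G$, $\Div G$ and components of $\curl G$. Induction on the number of vertical derivatives proves \eqref{hodge1}.

Since $\cS_\Id G=\sum_\alpha\pa_\alpha^3G_\alpha$, we have
\[
\T G_\beta=\pa_\beta\,\cS_\Id G+\sum_\alpha\pa_\alpha^3(\pa_\alpha G_\beta-\pa_\beta G_\alpha).
\]
Thus the right side of \eqref{hodge2} controls $\abs{(1+\T)G_\beta}_{-1/2}$, and hence $\abs{G_\beta}_{7/2}$. It also controls $\norm{\Delta G}_2$, because $\Delta G=\nabla\Div G-\curl\curl G$. The Dirichlet estimate now bounds $G_1$ and $G_2$ in $H^4$. Finally, $\nabla G_3$ is a combination of $\nabla G_1$, $\nabla G_2$, $\Div G$ and $\curl G$.
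\end{proof}

\section{The $\kappa$-approximate problem}

\subsection{The approximate problem and its pressure}

For $0<\kappa<1$ we seek $(\eta,z_+,z_-,q)$ such that
\begin{equation}\label{approx}
\begin{cases}
\dt\eta=v:=\frac12(z_++z_-)&\text{in }\Omega,\\
D_\mp z_\pm+\na q=0&\text{in }\Omega,\\
-\Delta_\A q=f:=\pa_i^\A z_{+j}\,\pa_j^\A z_{-i}&\text{in }\Omega,\\
q+q^\sharp=\Pk(a\,\Pk\zeta)&\text{on }\Gamma,\\
(\eta,z_\pm)|_{t=0}=(\Id,v_0\pm b_0),
\end{cases}
\end{equation}
with the notation \eqref{good}--\eqref{bdry}. A \emph{solution on $[0,T]$} is required to satisfy $\eta\in C([0,T];\B)$ and $z_\pm,\,q,\,\na q\in C([0,T];H^4)$. Such solutions are constructed in Section~\ref{construction}.

For fixed $\eta$, the third and fourth lines of \eqref{approx} form a linear problem for $q$.

\begin{proposition}\label{pressure}
For $\eta\in\B$ and any $f\in H^2$, the problem
\[
-\Delta_\A q=f\ \text{ in }\Omega,\qquad q+q^\sharp=\Pk(a\,\Pk\zeta)\ \text{ on }\Gamma
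\]
has a unique solution $q=\mathcal P_\eta f\in H^4$. The map $\eta\mapsto\mathcal P_\eta$ is $C^1$ from $\B$ to the bounded operators $H^2\to H^4$, and this map and its derivative are bounded independently of $\kappa$. Moreover,
\begin{equation}\label{small}
\abs{q}_{5/2}\ls\kappa\norm{f}_2.
\end{equation}
\end{proposition}

\begin{proof}
The problem reads $L_\eta q=(f,0)$, where
\[
L_\eta q=\Big(-\Delta_\A q,\ (1+\T)q|_\Gamma-\xi\cdot\na q+\Pk\big((\nabla q\cdot N)\,\Pk(\xi\cdot\A N)\big)\Big).
\]
The projection $\Pk$ has norm one on every $H^s(\Gamma)$. By \eqref{prod} and \eqref{prodb}, $L_\eta$ is therefore a bounded operator from $H^4$ to $H^2\times H^{-1/2}(\Gamma)$. It is a polynomial in $(\A,\xi)\in H^3\times H^{-1/2}(\Gamma)$ with bounds independent of $\kappa$. Hence $\eta\mapsto L_\eta$ is $C^1$ with uniformly bounded derivative, and $\norm{L_\eta-L_\Id}\ls\delta$.

The operator $L_\Id q=(-\Delta q,(1+\T)q|_\Gamma)$ is an isomorphism, since $1+\T$ maps $H^{7/2}(\Gamma)$ isomorphically onto $H^{-1/2}(\Gamma)$. A Neumann series gives all the assertions on $\mathcal P_\eta$.

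On $\Gamma$ we have $\pa_i^\A q=\sum_\alpha\A_{i\alpha}\pa_\alpha q-a\nu_i$. The boundary condition can thus be written as
\[
(1+\T)q=\sum_\alpha\xi_i\A_{i\alpha}\pa_\alpha q+(\Pk-1)(a\,\Pk\zeta)+a(\Pk-1)\zeta.
\]
We take the $H^{-3/2}(\Gamma)$ norm, using \eqref{prodb}, $\abs{\xi}_{-1/2}\ls\delta$ and $\abs{(\Pk-1)h}_{-3/2}\ls\kappa\abs{h}_{-1/2}$. This gives
\[
\abs{q}_{5/2}\ls\delta\abs{q}_{5/2}+\kappa\abs{a}_{3/2}\abs{\zeta}_{-1/2},
\]
and \eqref{small} follows.
\end{proof}

\subsection{$\kappa$-independent estimates}

From now on $C_*$ denotes constants that depend only on $M$ and $\lambda$.

\begin{theorem}\label{uniform}
There are an absolute constant $C_1\ge1$ and a time $T_1=T_1(M,\lambda)>0$ with the following property. Put $R=C_1(1+M)$. Every solution of \eqref{approx} on $[0,T]$, $T\le T_1$, satisfies
\begin{gather}
z_\pm=v\pm X\eta,\qquad \Div_\A z_\pm=0,\label{constraints}\\
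\norm{z_\pm}_4\le R,\qquad\norm{\eta-\Id}_4\le\delta/2,\label{bound}\\
\norm{q}_4+\norm{\dt q}_4+\norm{\dt z_\pm}_3\le C_*,\qquad a\ge\lambda/2,\label{bound2}\\
\sum_\pm\norm{\T z_\pm(t)}_0^2+\lambda\abs{\Pk\zeta(t)}_0^2\le\sum_\pm\norm{\T z_\pm(0)}_0^2+C_*t.\label{tang}
\end{gather}
\end{theorem}

The proof occupies the rest of this section. We assume a priori that
\begin{equation}\label{apriori}
\norm{z_\pm}_4\le2R\quad\text{on }[0,T],
\end{equation}
and we decrease $T_1\le1$ finitely many times in terms of $M$ and $\lambda$. We write $F=\na q$.

\subsubsection{Flow map and pressure estimates}

Since $\norm{\eta-\Id}_4\le2Rt$, the second bound in \eqref{bound} holds if $T_1$ is small. Proposition~\ref{pressure} gives $\norm{q}_4\le C_*$. Then $\dt z_\pm=\pm Xz_\pm-F$ is continuous in time and bounded by $C_*$ in $H^3$, and so the same is true of $\dt f$ in $H^2$. Differentiating $q=\mathcal P_\eta f$ gives $\norm{\dt q}_4\le C_*$. In particular $\abs{\dt a}\le C_*$ on $\Gamma$.

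At $t=0$ we have $\xi=0$, so the boundary condition reduces to $q=0$. Also $f(0)=-\Delta q_0$. Hence $q(0)=q_0$ and $a\ge\lambda-C_*t\ge\lambda/2$. This proves \eqref{bound2}.

\subsubsection{Curl and divergence estimates}

Subtracting the equations for $z_+$ and $z_-$ gives $\dt\frac12(z_+-z_-)=Xv=\dt X\eta$. Initially $\frac12(z_+-z_-)=b_0=X\eta$. Therefore $z_\pm=D_\pm\eta$, and \eqref{geo} yields
\begin{equation}\label{grad}
D_\mp\,\pa_i^\A z_{\pm j}=-\pa_i^\A\pa_j^\A q-\pa_i^\A z_{\mp k}\,\pa_k^\A z_{\pm j}.
\end{equation}
The trace of the right side is $-\Delta_\A q-f=0$. By Lemma~\ref{transport} and \eqref{data}, $\Div_\A z_\pm=0$, which proves \eqref{constraints}.

The antisymmetric part of \eqref{grad} contains no pressure, so $\norm{D_\mp\curl_\A z_\pm}_3\le C_*$. Also $\norm{D_\mp z_\pm}_0\le C_*$. If $e^{CMT_1}\le2$, then \eqref{duhamel} gives
\begin{equation}\label{curl}
\norm{z_\pm}_0+\norm{\curl_\A z_\pm}_3\le CM+C_*t.
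\end{equation}

\subsubsection{Tangential energy estimate}

From \eqref{good} and $D_\mp\eta=z_\mp$ we obtain
\[
D_\mp z_\pm^\sharp=-\T F\pm[\T,X]z_\pm-\big(\T z_\mp\pm[\T,X]\eta\big)\cdot\na z_\pm-\xi\cdot D_\mp\na z_\pm.
\]
The right side of \eqref{grad} is bounded by $C_*$ in $H^2\subset L^\infty$. Together with \eqref{comm}, this bounds every term on the right except $\T F$ by $C_*$ in $L^2$.

Put $Q=q+q^\sharp$. Then $\norm{Q}_0\le C_*$. Since $F\in C([0,T];H^4)$, Lemma~\ref{alinhac} shows that $Q\in C([0,T];H^1)$ and $\pa_i^\A Q=\T F_i+F_i+\mathcal R_i(q)$. Hence
\[
\big\|D_\mp z_\pm^\sharp+\na Q\big\|_0\le C_*.
\]
We apply Lemma~\ref{transport} to $z_\pm^\sharp$, add the two results, and use Lemma~\ref{alinhac}$(iii)$ with $w=v$:
\[
\frac d{dt}\sum_\pm\|z_\pm^\sharp\|_0^2\le-4\int_\Omega\na Q\cdot v^\sharp+C_*\le-4\int_\Gamma Q\,v^\sharp\cdot\nu+C_*.
\]
By \eqref{normal} with $\sigma=\xi$, we have $v^\sharp\cdot\nu=\dt\zeta$ in $H^{-1/2}(\Gamma)$. The boundary condition in \eqref{approx} and the symmetry of $\Pk$ now give
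\[
\int_\Gamma Q\,v^\sharp\cdot\nu=\int_\Gamma a\,\Pk\zeta\,\dt\Pk\zeta
=\frac12\frac d{dt}\int_\Gamma a\,(\Pk\zeta)^2-\frac12\int_\Gamma\dt a\,(\Pk\zeta)^2.
\]
Since $a\ge\lambda/2$ and $\abs{\dt a}\le C_*$, the quantity
\[
\mathcal E=\sum_\pm\|z_\pm^\sharp\|_0^2+2\int_\Gamma a\,(\Pk\zeta)^2
\]
satisfies $\mathcal E'\le C_*(1+\mathcal E)$. Thus $\mathcal E(t)\le\mathcal E(0)+C_*t$. Finally, $\norm{\xi}_0\le C_*t$ implies $\|z_\pm^\sharp-\T z_\pm\|_0\le C_*t$ and $\zeta(0)=0$. This proves \eqref{tang}.

\subsubsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{uniform}]
Inserting \eqref{constraints}, \eqref{tang} and \eqref{curl} into \eqref{hodge1} gives
\[
\norm{z_\pm(t)}_4\le C_1M+C_*\sqrt t,
\]
with an absolute constant $C_1\ge1$. This fixes $R$. For small $T_1$ the right side is at most $R$, which improves \eqref{apriori}. As $\norm{z_\pm(0)}_4\le M<R$ and $z_\pm$ is continuous in $H^4$, the assumption \eqref{apriori} holds on all of $[0,T]$.
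\end{proof}

\section{Construction of solutions to the $\kappa$-approximate problem}\label{construction}

In this section $\kappa$ is fixed. The following proposition shows that the pressure term in \eqref{approx} loses no derivative.

\begin{proposition}\label{gain}
The map $(\eta,f)\mapsto F=\na\mathcal P_\eta f$ sends $\B\times H^3$ into $H^4$. It is bounded and Lipschitz on bounded sets, with constants depending on $\kappa$.
\end{proposition}

\begin{proof}
Let $(\eta,f)$ range over $\B\times\{\norm{f}_3<K\}$. Put $q=\mathcal P_\eta f$ and $h=\Pk(a\,\Pk\zeta)-q|_\Gamma$. The projection $\Pk$ maps $H^{-1/2}(\Gamma)$ boundedly into $H^{1/2}(\Gamma)$. So, by Proposition~\ref{pressure} and \eqref{prodb}, the map
\begin{equation}\label{lowlip}
(\eta,f)\mapsto(F,h)\in H^3\times H^{1/2}(\Gamma)
\end{equation}
is bounded and Lipschitz.

Suppose first that $\eta$ and $f$ are smooth. The boundary condition gives $(1+\T)q\in H^{5/2}(\Gamma)$, so $q|_\Gamma\in H^{13/2}(\Gamma)$. Thus $q\in H^5$ and $F\in H^4$. By Lemma~\ref{alinhac}$(ii)$,
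\[
\Div_\A F=-f,\qquad\curl_\A F=0,\qquad\cS_\eta F=h\ \text{ on }\Gamma.
\]
Hence \eqref{hodge2} bounds $\norm{F}_4$ in terms of $\kappa$ and $K$ only.

Let $(\tilde\eta,\tilde f)$ be a second smooth pair, with corresponding $\tilde F$ and $\tilde h$. Applying \eqref{hodge2} to $F-\tilde F$ and using \eqref{Sbound}, we get
\[
\|F-\tilde F\|_4\ls\|F-\tilde F\|_3+\|f-\tilde f\|_3+|h-\tilde h|_{1/2}+\norm{\eta-\tilde\eta}_4\|\tilde F\|_4.
\]
In view of \eqref{lowlip}, $F$ is a bounded Lipschitz map into $H^4$ on the dense set of smooth pairs. Its continuous extension coincides with $F$, because $F$ is continuous into $H^3$.
\end{proof}

\begin{theorem}\label{exist}
For every $\kappa\in(0,1)$, the problem \eqref{approx} has a solution on $[0,T_1]$.
\end{theorem}

\begin{proof}
Since $H^3$ is an algebra, $f$ is a bounded Lipschitz function of $(\eta,z_+,z_-)$, with values in $H^3$, on bounded subsets of $\B\times H^4\times H^4$. By Proposition~\ref{gain} the same is true of $F$, with values in $H^4$. By Lemma~\ref{transport}, \eqref{approx} is equivalent to
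\[
\eta(t)=\Id+\frac12\int_0^t(z_++z_-)\,ds,\qquad
z_\pm(t)=e^{\pm tX}(v_0\pm b_0)-\int_0^te^{\pm(t-s)X}F(s)\,ds.
\]
Starting from any state that satisfies \eqref{bound}, the contraction principle solves these equations, continuously in $H^4$, for a time that depends only on $\kappa$ and $M$. By Theorem~\ref{uniform}, \eqref{bound} persists as long as $t\le T_1$. Finitely many steps therefore reach $T_1$.
\end{proof}

\section{Local well-posedness of \eqref{mhd}}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: existence.} By \eqref{bound} and \eqref{bound2}, the solutions $(\eta^\kappa,z_\pm^\kappa,q^\kappa)$ of Theorem~\ref{exist} are uniformly bounded in $H^4$ and uniformly Lipschitz in time with values in $H^3$. By the theorems of Rellich and Arzel\`a--Ascoli, along a sequence $\kappa\to0$ they converge in $C([0,T_1];H^3)$, and weakly in $H^4$ at each time, to a limit $(\eta,z_\pm,q)$.

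The interior equations and initial conditions in \eqref{approx} pass to the limit, and so do \eqref{constraints}--\eqref{bound2}. By \eqref{small}, $q=0$ on $\Gamma$. Adding the equations for $z_+$ and $z_-$ shows that $(v,q,\eta)$ solves \eqref{mhd} in the class \eqref{class}.

\smallskip
{\it Step 2: the energy bound.} The first three terms of $\mathfrak E$ are at most $C(1+M^2)$ by \eqref{bound}. At each time $\Pk\zeta^\kappa\to\zeta$ in $H^{-3/2}(\Gamma)$, by \eqref{prodb}. So \eqref{tang} and weak lower semicontinuity give $\zeta(t)\in L^2(\Gamma)$ and
\[
\lambda\abs{\zeta(t)}_0^2\le\sum_\pm\big(\norm{\T z_\pm(0)}_0^2-\norm{\T z_\pm(t)}_0^2\big)+C_*t.
\]
For small $T_1$ the right side is at most $C(1+M^2)$. Its upper limit as $t\to0$ is at most zero, because $z_\pm(t)\to z_\pm(0)$ weakly in $H^4$. Hence $\abs{\zeta}_0\le1$ on some interval $[0,T_0]$. Both bounds in the theorem will follow from
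\begin{equation}\label{mixed}
\abs{\bar\pa^4\eta\cdot\nu}_0\ls1+\abs{\zeta}_0,
\end{equation}
since $n=\nu/\abs{\nu}$ and $\abs{\nu}\ge1/2$.

Let $\gamma$ be a horizontal multi-index of length four. On each component of $\Gamma$ we have $\pa^\gamma\eta=\mathcal M\xi$, where $\mathcal M$ is the Fourier multiplier with symbol $m(k)=k^\gamma/(k_1^4+k_2^4)$, $m(0)=0$. The symbol is bounded, and $\abs{m(k)-m(l)}\ls\abs{k-l}/\abs{l}$ for $l\ne0$. Also $\hat\xi(0)=0$. The $k$th Fourier coefficient of $\mathcal M\zeta-\nu\cdot\mathcal M\xi$ is
\[
\sum_{l\ne0}\big(m(k)-m(l)\big)\,\hat\nu(k-l)\cdot\hat\xi(l).
\]
Young's inequality therefore gives
\[
\abs{\mathcal M\zeta-\nu\cdot\pa^\gamma\eta}_0\ls\abs{\xi}_{-1}\sum_j\abs{j}\abs{\hat\nu(j)}\ls\abs{\xi}_{-1}\abs{\nu}_{5/2}\ls1,
\]
which proves \eqref{mixed}.

\smallskip
{\it Step 3: uniqueness.} We now put a tilde on all quantities belonging to the solution just constructed. Let $(v,q,\eta)$ be any solution in the class \eqref{class}, and put $z_\pm=D_\pm\eta$. The map $\eta$ is continuous in $H^4$, and $\norm{\tilde\eta-\Id}_4\le\delta/2$. It therefore suffices to prove that the solutions agree on every interval $[0,T]$ on which $\eta\in\B$. In this step, constants may depend on both solutions.

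The equation $\Div_\A v=0$ gives $\det\nabla\eta=1$. Hence $\Div_\A X\eta=X\log\det\nabla\eta=0$, and the Piola identity reads $\pa_j\A_{ij}=0$. Applying $\Div_\A$ to $D_-z_+=-\na q$ and using \eqref{geo}, we find $-\Delta_\A q=f$ in $H^{-1}$ for almost every $t$, with $f$ as in \eqref{approx}. The operator $\Delta_\A=\pa_j(\A_{ij}\A_{ik}\pa_k)$ is injective on $H_0^1$. So $q$ is the $H^4$ solution of this Dirichlet problem, and $q\in L^\infty(0,T;H^4)$.

Put $\sigma=\tilde\eta-\eta$ and $\theta=\sigma\cdot\tilde\nu$. For $g=z_\pm,v,q$ define
\[
g^\flat=\tilde g-g-\sigma\cdot\nta\tilde g,
\]
the analogue of \eqref{good} for differences. Subtracting the chain rules in \eqref{geo} for the two solutions gives $\pa_jg^\flat=\pa_j\eta\cdot(\nta\tilde g-\na g)-\sigma\cdot\pa_j\nta\tilde g$, that is,
\begin{equation}\label{flat}
\pa_i^\A g^\flat=\pa_i^{\tA}\tilde g-\pa_i^\A g-\sigma_k\,\pa_i^\A\pa_k^{\tA}\tilde g.
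\end{equation}
Define the bounded function $e(t)\ge0$ by
\[
e^2=\norm{\sigma}_0^2+\sum_\pm\|z_\pm^\flat\|_0^2+2\int_\Gamma\tilde a\,\theta^2.
\]
Then $\norm{\tilde z_\pm-z_\pm}_0\ls e$. Interpolation with the $H^4$ bounds gives
\begin{equation}\label{interp}
\norm{\sigma}_k+\norm{\tilde z_\pm-z_\pm}_k\ls e^{1-k/4}\qquad(k=0,1,2).
\end{equation}
We also have $\|\tA-\A\|_k\ls\norm{\sigma}_{k+1}$ for $k=0,1$. The $H^2$ Dirichlet estimate for
\[
\Delta_\A(\tilde q-q)=f-\tilde f+(\Delta_\A-\Delta_{\tA})\tilde q
\]
then yields $\norm{\tilde q-q}_2\ls e^{1/2}$. Consequently
\begin{equation}\label{flatsize}
\|q^\flat\|_2\ls e^{1/2},\qquad\|v^\flat\|_1\ls e^{3/4}.
\end{equation}

Now $D_\mp\sigma=\tilde z_\mp-z_\mp$, and $D_\mp\nta\tilde z_\pm$ is bounded by \eqref{grad}. So \eqref{flat} with $g=q$ gives $\|D_\mp z_\pm^\flat+\na q^\flat\|_0\ls e$, and Lemma~\ref{transport} gives
\begin{equation}\label{diffen}
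\frac d{dt}\Big(\norm{\sigma}_0^2+\sum_\pm\|z_\pm^\flat\|_0^2\Big)=-4\int_\Omega\na q^\flat\cdot v^\flat+O(e^2).
\end{equation}
On $\Gamma$ we have $q^\flat=\tilde a\theta$, since $q=\tilde q=0$. By \eqref{normal} we also have $v^\flat\cdot\tilde\nu=\dt\theta$. Integration by parts therefore gives
\begin{equation}\label{diffgreen}
\int_\Omega\na q^\flat\cdot v^\flat=\int_\Gamma\tilde a\,\theta\,\dt\theta+\int_\Gamma\tilde a\,\theta\,v^\flat\cdot(\nu-\tilde\nu)-\int_\Omega q^\flat\Div_\A v^\flat.
\end{equation}
Both velocities are divergence free, and in particular $\pa_i^{\tA}\pa_k^{\tA}\tilde v_i=0$. Thus \eqref{flat} implies
\[
\Div_\A v^\flat=\sigma_k\,(\tA-\A)_{ij}\,\pa_j\pa_k^{\tA}\tilde v_i.
\]
By \eqref{interp}, \eqref{flatsize} and $H^{1/2}(\Gamma)\subset L^4$, the last two terms of \eqref{diffgreen} are bounded by a constant times
\[
\abs{\theta}_0\|v^\flat\|_1\norm{\sigma}_2+\|q^\flat\|_2\norm{\sigma}_0\norm{\sigma}_1\ls e^{9/4}\ls e^2.
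\]
Since $\dt\tilde a$ is bounded, \eqref{diffen} and \eqref{diffgreen} give $\frac d{dt}e^2\ls e^2$. As $e(0)=0$, we conclude that $e\equiv0$. Hence $\eta=\tilde\eta$, $v=\tilde v$ and $q=\tilde q$.
\end{proof}

\end{document}
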